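\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ob}[1]{\overline{#1}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A trichotomy for dp-minimal complete orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dp-minimal theories of definably complete linear orders, assuming no algebraic structure. We show that such a theory is monadically NIP, or defines an interval of a $\ZZ$-group on which it induces exactly Presburger arithmetic, or defines a dense group interval on which it is o-minimal. This extends the trichotomy of Peterzil and Starchenko to a class which contains all dp-minimal expansions of $(\RR,<)$, of $(\NN,<)$ and of pseudofinite orders. Finally we give examples showing that neither hypothesis can be dropped.
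\end{abstract}

\maketitle

\section{introduction}

In this paper we determine how a dp-minimal complete order can fail to be trivial. Dp-minimality was introduced by Shelah~\cite{sh}, and its basic examples were developed by Dolich, Goodrick and Lippel~\cite{dgl}, who asked what this abstract condition means in concrete settings such as ordered structures on the reals. A good deal is known when a group is given in advance. Goodrick~\cite{good} proved a monotonicity theorem for dp-minimal ordered groups, Simon~\cite{simon} showed that a dp-minimal expansion of $(\RR,<,+)$ is o-minimal, and $(\ZZ,<,+)$ has no proper dp-minimal expansion~\cite{adhms}; see also~\cite{dg,sw,wals}. For o-minimal structures the group need not be given. By the trichotomy theorem of Peterzil and Starchenko~\cite{ps}, a group appears near every non-trivial point, and the structure there is that of a vector space or of an expansion of a real closed field.

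Our goal is to find the group using only dp-minimality. The right notion of triviality turns out to be {\em monadic NIP}, which goes back to Baldwin and Shelah~\cite{bs} and which for ordered graphs is the same as bounded twin-width~\cite{tw}. We prove, as Theorem~\ref{main}, that {\em a dp-minimal, definably complete linear order which is not monadically NIP defines either an infinite interval of a $\ZZ$-group carrying no structure beyond Presburger arithmetic, or a dense group interval on which the induced structure is o-minimal.} The order may be dense, discrete or mixed, and definable sets may be Cantor sets or be dense and codense. Thus the theorems quoted above, which assume a group, describe the only local sources of non-triviality. The discrete alternative has no o-minimal counterpart, since discrete o-minimal structures are trivial~\cite{pist}. In the dense case we use the theorem of~\cite{ps}, and most of the work lies in reaching an o-minimal structure to which it applies.

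The paper is arranged as follows. Section~\ref{basic} contains the definitions and the consequences of dp-minimality that we need. In Section~\ref{mono} we turn a failure of monadic NIP into a definable function of two variables which is strictly increasing in each. Section~\ref{disc} extracts Presburger arithmetic from such a function when its domain is discrete, and Section~\ref{dense} extracts an o-minimal group interval when its domain is dense. The last section assembles the trichotomy, applies it to $\omega$-categorical theories, finite structures and the real line, and gives two examples.

\section{basic facts on dp-minimal orders}\label{basic}

Throughout, $T$ is a complete dp-minimal theory with a linear order $<$, and $M$ is a monster model. ``Definable'' allows parameters, and the parameters of the sets under discussion are silently added to the base. Indiscernible sequences are indexed by $\QQ$ or by open intervals of $\QQ$. A subset of $M$ always carries the induced order, and its {\em intervals} are intervals of that order.

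\begin{defi}
$T$ is {\em definably complete} if every nonempty definable subset of $M$ which is bounded above has a supremum. $T$ is {\em monadically NIP} if no expansion of a model of $T$ by unary predicates has the independence property.
\end{defi}

We use the following characterization of Braunfeld and Laskowski \cite[Theorem 1.1]{bl}, in the form recorded in~\cite{mpt}.

\begin{fact}\label{coding}
A theory fails to be monadically NIP if and only if there are a formula $\phi(\ob x,\ob y,z)$, tuples $\ob a_i,\ob b_j$ and elements $c_{kl}$, with indices in $\omega$, so that $\phi(\ob a_i,\ob b_j,c_{kl})$ holds exactly when $(i,j)=(k,l)$.
\end{fact}

\begin{defi}
A {\em group interval} is an infinite definable set $I\subseteq M$ with a definable partial operation $+$ so that $(I,<,+)$ is isomorphic to an interval $[0,e]$ of an ordered Abelian group. It is a {\em Presburger interval} if the group can be taken to be a $\ZZ$-group and every definable subset of every $I^n$ is definable in $(I,<,+)$. It is an {\em o-minimal interval} if it is densely ordered and every definable subset of $I$ is a finite union of points and intervals of $I$.
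\end{defi}

Recall that $T$ is dp-minimal exactly when, given two sequences mutually indiscernible over $A$ and an element $c$, one of them is indiscernible over $Ac$; see~\cite[Chapter 4]{guide}. With an order we can tell which one.

\begin{fact}\label{between}
Let $(\ob a_i)$ and $(\ob b_j)$ be mutually indiscernible over $A$. If the first coordinates of the $\ob a_i$ are distinct and $c$ lies weakly between two of them, then $(\ob b_j)$ is indiscernible over $Ac$.
\end{fact}

\begin{proof}
The first coordinates form a strictly monotone sequence with terms on both sides of $c$, so $(\ob a_i)$ is not indiscernible over $c$.
\end{proof}

We often apply this to two disjoint segments of a single sequence. The next two facts are variants of observations in~\cite{good,simon}. The {\em trace} of a set $D$ on a set $W$ is $D\cap W$.

\begin{fact}\label{trace}
For every formula $\phi(x,\ob y)$ there is $K$ so that no $K$ instances of $\phi$ have pairwise distinct traces on each of $K$ pairwise disjoint convex sets.
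\end{fact}

\begin{proof}
Otherwise Ramsey's theorem and compactness give mutually indiscernible sequences $(u_iv_i)$ and $(\ob d_j)$ so that the intervals $[u_i,v_i]$ are disjoint and increasing and the sets $\phi(M,\ob d_j)$ have distinct traces on each. A point of $[u_0,v_0]$ at which $\phi(x,\ob d_0)$ and $\phi(x,\ob d_1)$ disagree contradicts Fact~\ref{between}.
\end{proof}

Say that nonempty sets $F,F'\subseteq M$ {\em begin alike} if for some $y$ they have the same nonempty trace on $(-\infty,y]$. This is an equivalence relation, and finitely many equivalent sets have a common point.

\begin{fact}\label{germ}
Among the instances of a formula which have a given infimum $p$, there are only finitely many classes under this relation.
\end{fact}

\begin{proof}
The instances containing $p$ form a single class. Consider $n$ pairwise inequivalent instances not containing $p$. For every $y>p$ they have distinct traces on $(p,y]$, and hence on $(y',y]$ for some $y'>p$. Repeating this $n$ times and applying Fact~\ref{trace} bounds $n$.
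\end{proof}

\section{monotone functions of two variables}\label{mono}

From now on $T$ is definably complete. Adjoining a least and a greatest element is harmless, so we assume that every definable subset of $M$ has a supremum and an infimum. Our aim in this section is Proposition~\ref{monotone}.

\begin{defi}
A {\em table} is a definable function $f:X\times S\to M$, with $X,S\subseteq M$, which is injective on the product of two infinite sets. A {\em grid} for $f$ is a pair of mutually indiscernible sequences $(a_i)$ in $X$ and $(b_j)$ in $S$ so that the values $c_{ij}=f(a_i,b_j)$ are distinct.
\end{defi}

Every table has a grid, by Ramsey's theorem and compactness. After reversing the index sets if necessary, $c_{ij}$ is increasing in $i$ and in $j$. If then $c_{01}<c_{10}$, we have $c_{ij}<c_{i'j'}$ whenever $i<i'$, and we say that the grid has {\em separated rows}. Otherwise $c_{ij}<c_{i'j'}$ whenever $j<j'$, and it has {\em separated columns}. Exchanging the variables of $f$ exchanges the two cases.

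\begin{lem}\label{table}
If $T$ is not monadically NIP then there is a table.
\end{lem}

\begin{proof}
Take $\phi,\ob a_i,\ob b_j,c_{ij}$ as in Fact~\ref{coding}. By the product Ramsey theorem and compactness we may index them by $\QQ$ and assume that the type of a finite subarray depends only on its shape. The $c_{ij}$ are distinct, so as above we may assume that they increase lexicographically with $(i,j)$.

Fix $i$ and $0<l<m<j<j'$. The sequences $(c_{it}\ob b_t)_{t<m}$ and $(c_{it}\ob b_t)_{t>m}$ are mutually indiscernible over $\ob a_i$. By Fact~\ref{between} the formulae $\phi(\ob a_i,\ob b_j,z)$ and $\phi(\ob a_i,\ob b_{j'},z)$ agree on $[c_{i0},c_{il}]$. They disagree at $c_{ij}$. So the infimum of the points $z\ge c_{i0}$ at which they disagree lies in $[c_{il},c_{ij}]$, and it is a definable function of $\ob a_ic_{i0}$ and $\ob b_j\ob b_{j'}$. Taking $(l,j,j')=(3n-1,3n,3n+1)$ for $n\geq 1$, we obtain a definable function $g(\ob x,\ob y)$ into $M$ which is injective on a product of two infinite sets of tuples.

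Choose such a $g$ with $|\ob x|+|\ob y|$ least, and choose mutually indiscernible $(\ob a_i)$, $(\ob b_j)$ with the values $c_{ij}=g(\ob a_i,\ob b_j)$ distinct. Suppose that $|\ob y|>1$. Let $u_j$ be the first coordinate of $\ob b_j$ and let $A$ be the union of the $\ob a_i$.

If $c_{00}\in\acl(Au_0)=\dcl(Au_0)$, write $c_{00}=h(\ob a_0,u_0)$, where $h$ is definable over finitely many $\ob a_t$ with $t\ne0$. Then $c_{ij}=h(\ob a_i,u_j)$ for all $j$ and all $i$ near $0$, contradicting minimality. Otherwise $c_{i0}\notin\acl(Au_0)$ for all $i$. By Neumann's lemma and compactness there are conjugates $\ob b^0,\ob b^1,\dots$ of $\ob b_0$ over $Au_0$ so that the sets $\{g(\ob a_i,\ob b^n):i\in\QQ\}$ are pairwise disjoint. Fixing the first coordinate of $\ob y$ to be $u_0$ again contradicts minimality. So $|\ob y|=1$, and symmetrically $|\ob x|=1$.
\end{proof}

The next lemma substitutes for definable choice. We cannot pick an element of a fibre, but we can use the way in which the fibre begins.

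\begin{lem}\label{select}
Let $f:X\times S\to M$ be a table. There are a table $f':X'\times S'\to M$ with $S'\subseteq S$ and a point $s_*\in S'$ so that:
\begin{enumerate}
\item $f'$ is injective in the first variable, and $f'(z,s_*)=z$;
\item for every $z\in X'$ and finite $S_0\subseteq S'$ there is $x\in X$ with $f'(z,s)=f(x,s)$ for all $s\in S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a grid, indexed so that $(a_i)$ is increasing. Let
\[X_0=\{x\in X: a_0\le x\le a_3,\ f(x,b_{-1})\ne f(x,b_0)\}.\]
For $x\in X_0$ the sequence $(b_j)$ is indiscernible over $x$ by Fact~\ref{between}, so $f(x,\cdot)$ is injective on it. Put $F(s,z)=\{x\in X_0:f(x,s)=z\}$ and $s_*=b_1$. Let $X'$ be the set of $z$ so that $F(b_1,z)$ is nonempty and has its infimum in $[a_1,a_2]$.

We check that $c_{i1}\in X'$ for $1<i<2$. Certainly $a_i\in F(b_1,c_{i1})$. If this set had an element $x\le a_1$, then for $1<m<i$ Fact~\ref{between} would make $(a_t)_{t>m}$ indiscernible over $b_1x$. This would give $f(x,b_1)=c_{t1}$ for all $t>m$, which is absurd. So $X'$ is infinite.

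Let $z\in X'$ and $p=\inf F(b_1,z)$, and let $A=\{a_0,a_3,b_{-1},b_0\}$. The sequences $(a_i)_{0<i<3}$ and $(b_j)_{j>0}$ are mutually indiscernible over $A$. So the latter is indiscernible over $Ap$, and hence over $\acl^{eq}(Ap)$. By Fact~\ref{germ} the class of $F(b_1,z)$, among the sets $F(s,z')$, belongs to $\acl^{eq}(Ap)$. Therefore, for every $j>0$, some $F(b_j,z')$ begins like $F(b_1,z)$.

Let $S'$ be the set of $s\in S$ so that for every $z\in X'$ some $F(s,z')$ begins like $F(b_1,z)$, and define $f'(z,s)=z'$. Disjoint sets do not begin alike, so $f'$ is well defined and satisfies (1). For (2), take a common point $x\in X_0$ of the sets $F(s,f'(z,s))$, $s\in S_0$. Finally $S'$ contains $b_j$ for $j>0$, and each $f'(z,\cdot)$ is injective on these points. Together with (1), this lets us build, one element at a time, two infinite sets on whose product $f'$ is injective.
\end{proof}

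\begin{cor}\label{latin}
From a table $f$ we may obtain a table which is injective in each variable, and is strictly increasing in each variable in which $f$ is weakly increasing or weakly decreasing.
\end{cor}

\begin{proof}
By (2), $f'$ inherits from $f$ injectivity and monotonicity in the second variable. Suppose that $f$ is weakly increasing, or weakly decreasing, in the first. Given $z<z'$ in $X'$ and $s\in S'$, apply (2) to $z$ and to $z'$ with $S_0=\{s_*,s\}$. This gives $f'(z,s)\le f'(z',s)$, and the inequality is strict by (1). Now apply the lemma once in each variable.
\end{proof}

Taking suprema makes a table monotone in one variable, provided that the other variable is the one which separates the grid.

\begin{lem}\label{hull}
Suppose that $f:X\times S\to M$ has a grid with separated rows. Then there is a table $h$ which is weakly increasing or weakly decreasing in the second variable, and which is weakly increasing in the first variable if $f$ is.
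\end{lem}

\begin{proof}
Index the grid so that $c_{ij}$ increases with $i$ and $j$. Let $\preceq$ be whichever of $\le$ and $\ge$ makes $(b_j)$ increasing. Put
\begin{gather*}
S'=\{s\in S: b_0\preceq s\preceq b_1,\ f(a_0,s)\le c_{02}\},\\
h(x,y)=\sup\{f(x,s):s\in S',\ s\preceq y\}\qquad(x\in X,\ y\in S').
\end{gather*}
The monotonicity assertions are clear, and we must show that $h$ is a table.

Let $s\in S'$. By Fact~\ref{between}, applied to $(b_t)_{t<2}$ and $(a_i)$ over $b_2$, we have $f(a_i,s)\le c_{i2}$ for every $i$. Suppose also that $s\preceq b_j$, where $0<j<m<j'<1$. Then $(b_t)_{t>m}$ is indiscernible over $a_is$, so $f(a_i,s)\le c_{ij'}$. Since $b_j\in S'$ it follows that
\[c_{ij}\le h(a_i,b_j)\le c_{ij'}\qquad(0<j<j'<1).\]
As the rows are separated and $\QQ$ is dense, the values $h(a_i,b_j)$ with $0<j<1$ are distinct.
\end{proof}

To treat the other variable we need a grid of the opposite kind. It comes from the following lemma, which we use again in Section~\ref{dense}.

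\begin{lem}\label{overlap}
Let $f:X\times S\to M$ be definable and strictly increasing in the second variable, with $X$ infinite. Suppose that there are infinitely many points of $S$ between $s$ and $s'$, where $s<s'$. Then for some $z$ there are infinitely many $x\in X$ with $f(x,s)<z<f(x,s')$.
\end{lem}

\begin{proof}
Let $W_x$ be the open interval $(f(x,s),f(x,s'))$. If the lemma fails then by saturation there is $k$ so that no point lies in $W_x$ for more than $k$ values of $x$. Finitely many pairwise intersecting intervals have a common point, so Ramsey's theorem gives pairwise disjoint $W_{x_1},W_{x_2},\dots$.

For $r\in S\cap(s,s')$ let $D_r=f(X,r)$. Each $D_r$ meets each $W_{x_i}$. A point $z$ lies in $D_r$ for at most $k$ values of $r$, since distinct values of $r$ require distinct $x$ with $z\in W_x$. So a given trace on $W_{x_i}$ occurs for at most $k$ values of $r$. Hence for every $n$ we can choose $n$ of the sets $D_r$ with distinct traces on each of $W_{x_1},\dots,W_{x_n}$, contradicting Fact~\ref{trace}.
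\end{proof}

\begin{cor}\label{columns}
Let $X$ and $S$ be infinite and let $f:X\times S\to M$ be definable, injective in the first variable and strictly increasing in the second. Then $f$ has a grid with separated columns.
\end{cor}

\begin{proof}
Choose $s_0<\dots<s_n$ in $S$ with infinitely many points of $S$ between any two. Applying Lemma~\ref{overlap} $n$ times gives points $z_1,\dots,z_n$ and an infinite definable $X_n\subseteq X$ with $f(x,s_{t-1})<z_t<f(x,s_t)$ for $x\in X_n$ and $1\le t\le n$. Now use Ramsey's theorem and compactness.
\end{proof}

\begin{prop}\label{monotone}
If $T$ is not monadically NIP then there are infinite definable $X,S\subseteq M$ and a definable $f:X\times S\to M$ which is strictly increasing in each variable.
\end{prop}

\begin{proof}
By Lemma~\ref{table} there is a table, and exchanging the variables if necessary it has a grid with separated rows. Lemma~\ref{hull} and Corollary~\ref{latin} give a table which is injective in the first variable and strictly increasing in the second. By Corollary~\ref{columns} this table has a grid with separated columns. Exchange the variables and apply Lemma~\ref{hull} and Corollary~\ref{latin} once more.
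\end{proof}

\section{the discrete case}\label{disc}

Call an infinite definable set $X\subseteq M$ {\em pseudofinite} if each of its nonempty definable subsets has a least and a greatest element. In such a set we may argue by induction on definable properties. We write $x+k$ for the $k$th successor of $x$.

\begin{prop}\label{addition}
Let $f:X\times S\to M$ be definable and strictly increasing in each variable, with $X$ pseudofinite and $S$ infinite. Then there is a pseudofinite group interval, and it is an interval of a $\ZZ$-group.
\end{prop}

\begin{proof}
By Corollary~\ref{columns}, with the variables exchanged, there is a grid $(x_i),(s_j)$ with separated rows. We take both sequences increasing. Let $J=[f(x_0,s_0),f(x_3,s_0)]$. By Fact~\ref{between} the sequence $(s_j)_{j>0}$ is indiscernible over each point of $J$. So
\[C=f(X,s_j)\cap J\]
does not depend on $j>0$, and it is pseudofinite. Put
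\[X'=X\cap[x_1,x_2],\qquad S'=\{s\in S\cap[s_1,s_2]:f(X,s)\cap J=C\}.\]
These sets are infinite and $f(X'\times S')\subseteq J$. Hence for $s\in S'$ the map $f(\cdot,s)$ is an isomorphism of $X'$ onto an interval of $C$. In particular
\[f(x+1,s)=f(x,s)+1,\]
with successors taken in $X'$ and $C$. Also $f(x_1,\cdot)$ embeds $S'$ in $C$, so $S'$ is pseudofinite. Write $s^+$ for the successor of $s$ in $S'$.

We show that almost all steps of $S'$ are short. For $x\in X'$ let $S_x$ be the set of $s\in S'$ with $f(x,s)<f(x_1,s^+)$. The intervals $[f(x_1,s),f(x,s)]$, $s\in S_x$, are pairwise disjoint. The sets $f(y,S_x)$, for $y\in X'\cap[x_1,x]$, have distinct traces on each of them, and they are defined by one formula as $x$ and $y$ vary. Let $K$ be given by Fact~\ref{trace} for this formula and take $x=x_1+K$. Then $S_x$ is finite. So $S'$ has an infinite interval $S''=[s',s'']$ with
\[f(x_1,s^+)\le f(x_1,s)+K\qquad(s\in S'',\ s<s'').\]

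Let $o=f(x_1,s')$ and $e=\min\{f(x_1,s''),f(x_2,s')\}$, and let $I$ be the infinite set $C\cap[o,e]$. Given $u,v\in I$, take the greatest $s\in S''$ with $f(x_1,s)\le u$. Then $u=f(x_1,s)+r$ with $0\le r<K$, and $v=f(y,s')$ for a unique $y\in X'$. Define
\[u\oplus v=f(y,s)+r\in C.\]
This operation is definable, $u\oplus o=u$, and $u\oplus(v+1)=(u\oplus v)+1$. Restrict it to the pairs with $u\oplus v\le e$. The usual inductions show that it is commutative, associative and strictly increasing where defined, and that it admits subtraction and division with remainder by each positive integer. Thus $\ZZ\times(I\setminus\{e\})$, ordered lexicographically and with addition by carrying, is a $\ZZ$-group in which $I$ is an interval.
\end{proof}

We now show that the interval carries no further structure. For a whole $\ZZ$-group this is known~\cite{adhms,wals}, by way of~\cite{mv,cluckers}. We give a direct proof for an interval.

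\begin{prop}\label{pres}
The group interval $I=[0,e]$ of Proposition~\ref{addition} is a Presburger interval.
\end{prop}

\begin{proof}
A {\em progression} is the intersection of an interval of $I$ with a congruence class, and may be a single point. All bounds below depend only on the formula defining the family in question.

Let $Y\subseteq I$ range over a definable family. For $k\in I$ let $Y(k)$ be the set of $y\in Y$ so that $y+k\le e$ and $(y,y+k]$ misses $Y$. The sets $Y(k)+r$, $r\le k$, have distinct traces on each of the disjoint intervals $[y,y+k]$, $y\in Y(k)$. By Fact~\ref{trace} there is $K$ so that $|Y(K)|<K$. Thus $I\setminus Y$ has at most $K$ maximal intervals with $K$ or more elements.

Apply this to the family of sets
\[Y_p=\{y:y+p\le e\text{ and exactly one of }y,\ y+p\text{ is in }Y\},\]
and let $K$ be the resulting bound. Given $x$ with $x+2^K+K\le e$, there are $u<u+p$ in $[x,x+2^K]$ at which the next $K$ values of the characteristic function of $Y$ are the same. Then $[u,u+K)$ misses $Y_p$, and $p\le2^K$. So all but boundedly many points of $I$ lie in one of boundedly many intervals on each of which $Y$ has a period at most $2^K$. By induction, $Y$ is a union of boundedly many progressions of modulus $(2^K)!$.

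Next let $g:I\to I$ range over a definable family. The sets
\[Y_{m,d}=\{x:g(x+m)=g(x)+d\}\qquad(m,|d|\in I)\]
form a definable family, so each is a union of boundedly many progressions of a fixed modulus $q$. Likewise each set $g(\{x,x+q,\dots,x+kq\})$, for $x,k\in I$, is a union of at most $L$ progressions of a fixed modulus $q'$. Taking $k=L$, two of the values $g(x+iq)$, $i\le L$, differ by at most $Lq'$. So whenever $x+Lq\le e$, some $x+iq$ with $i\le L$ lies in some $Y_{m,d}$ with $m\in\{q,2q,\dots,Lq\}$ and $|d|\le Lq'$. These finitely many sets therefore cover all but boundedly many points of $I$. On each of their progressions $g$ is linear on every class modulo $m$. Hence $g$ is piecewise linear on progressions, with bounds on the number of pieces, the moduli and the slopes.

Finally let $g:I^{n+1}\to I$ be definable. The endpoints, moduli, slopes and initial values in the lexicographically least such description of $g(\ob x,\cdot)$ are given by definable functions on $I^n$. By induction on $n$, $g$ is definable in $(I,<,+)$. Applying this to characteristic functions finishes the proof.
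\end{proof}

\section{the dense case}\label{dense}

Call an infinite definable set $U\subseteq M$ a {\em segment} if it is densely ordered with endpoints and each of its definable subsets has a supremum in $U$. A segment carries its own order topology, and its intervals are definably connected. We first complete the domain of our function.

\begin{lem}\label{complete}
Let $f:X\times S\to M$ be definable and strictly increasing in each variable, with $X$ and $S$ infinite and densely ordered. Then there is such a function on a product of two segments.
\end{lem}

\begin{proof}
Let $\widehat X$ be the set of $y\in M$ so that $X\cap(-\infty,y)$ is nonempty and has supremum $y$. There are infinitely many points of $X$ between any two points of $\widehat X$, and conversely. Also $\widehat X$ contains the suprema of its nonempty definable subsets. So its nondegenerate closed intervals are segments. Define $\widehat S$ likewise, and on $\widehat X\times\widehat S$ put
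\[\widehat f(y,t)=\sup\{f(x,s):x<y,\ s<t\}.\]
This is weakly increasing in each variable. For $t<t'$ let
\[N(t,t')=\{y\in\widehat X:\widehat f(y,t)=\widehat f(y,t')\}.\]
This set grows as $[t,t']$ shrinks. It is also nowhere dense. Indeed, given $y<y'$, choose $s<s'$ in $S\cap(t,t')$. Lemma~\ref{overlap} gives $x<x'$ in $X\cap(y,y')$ with $f(x',s)<f(x,s')$. Then $\widehat f(w,t)\le f(x',s)<f(x,s')\le\widehat f(w,t')$ for all $w\in\widehat X\cap(x,x']$.

We claim that every box in $\widehat X\times\widehat S$ contains a box on which $\widehat f$ is strictly increasing in the second variable. If not, fix $n$ disjoint open intervals $U_1,\dots,U_n$ in the first side of a box where this fails. By shrinking $[t,t']$ $n$ times we find $N(t,t')$ which meets every $U_i$. Choose a subinterval of each $U_i$ missing this set, and shrink $[t,t']$ further until $N(t,t')$ meets all of these subintervals. After $n$ rounds we have $n$ sets $N(t,t')$ with distinct traces on each $U_i$. For large $n$ this contradicts Fact~\ref{trace}. Now apply the claim once in each variable.
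\end{proof}

Say that a segment is {\em tame} if every definable family of pairwise disjoint open intervals in it is finite. In a tame segment every closed definable set is a finite union of points and intervals, and by saturation their number is bounded in definable families.

\begin{lem}\label{tame}
If $f:U\times V\to M$ is definable and strictly increasing in each variable, where $U,V$ are segments, then $U$ and $V$ are tame.
\end{lem}

\begin{proof}
Let $\mathcal G$ be an infinite definable family of disjoint intervals $(y,y')$ of $U$. For $s<s'$ in $V$ let $\mathcal G(s,s')$ consist of those with $f(y,s')<f(y',s)$. The corresponding intervals $[f(y,s),f(y,s')]$ are pairwise disjoint. The sets $\{f(y,r):(y,y')\in\mathcal G(s,s')\}$, for $r\in V\cap[s,s']$, have distinct traces on each of them. By Fact~\ref{trace} there is $K$ with $|\mathcal G(s,s')|<K$ for all $s<s'$.

Now choose $K$ members of $\mathcal G$. Applying Lemma~\ref{overlap} to each in turn, with the variables exchanged, gives an infinite $V'\subseteq V$ so that all $K$ belong to $\mathcal G(s,s')$ for $s<s'$ in $V'$. This is a contradiction. The argument for $V$ is symmetric.
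\end{proof}

Tameness does not yet exclude dense and codense sets, so we pass to the reduct given by the closed definable sets. Criteria for this reduct to be o-minimal are proved in~\cite{ms} over the real line and in~\cite{dms} for expansions of groups. We have neither, and use dp-minimality instead. In the next two lemmas $I$ is a tame segment, and a tuple from $I$ is {\em generic over} $A$ if no coordinate is definable over $A$ and the other coordinates.

\begin{lem}\label{generic}
Definable closure has the exchange property on $I$. Moreover, if $Y\subseteq I^n$ is $A$-definable and $\ob a$ is generic over $A$, then:
\begin{enumerate}
\item if $\ob a\in Y$, then $Y$ is dense in a neighborhood of $\ob a$;
\item if $\ob a$ is in the closure of $Y$, then every neighborhood of $\ob a$ contains a point of $Y$ generic over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For exchange it suffices to show that a definable partial function $g:I\to I$ has only finitely many infinite fibres. Let $O_c$ be the interior of the closure of $g^{-1}(c)$, which is nonempty if the fibre is infinite. By Fact~\ref{trace} there is a greatest $k$ so that some $k$ of the sets $O_c$ have a common point. The nonempty $k$-fold intersections are pairwise disjoint and open, so by tameness there are finitely many. Discard the finitely many values $c$ involved and use induction on $k$.

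We prove (1) by induction on $n$. Write $\ob a=\ob a'a_n$. The closure of the fibre $Y_{\ob a'}$ has finite boundary, so this fibre is dense in an open interval $W$ around $a_n$. We may take the endpoints of $W$ generic over $A\ob a$, and then by exchange $\ob a'$ is generic over $A$ and these endpoints. Apply the inductive hypothesis to the set of $\ob x$ so that $Y_{\ob x}$ is dense in $W$.

For (2), applying (1) to the closure shows that $Y$ is dense in all small open boxes $B$ around $\ob a$. So $Y\cap B$ has dp-rank at least $n$. If it had no generic point, then by compactness it would be a finite union of sets on each of which one coordinate is a definable function of the others. It would then have dp-rank at most $n-1$, by the subadditivity of dp-rank~\cite{kou}.
\end{proof}

\begin{lem}\label{core}
The Boolean combinations of closed definable subsets of the $I^n$ are the definable sets of an o-minimal structure on $I$.
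\end{lem}

\begin{proof}
Call these sets {\em constructible}. Define cells as in~\cite[Chapter 3]{vdd}, using continuous definable functions. Cells are constructible, and the projection of a cell is a cell. So it suffices to show, by induction on $n$, that every constructible subset of $I^n$ is a finite union of cells.

Let $Y$ be a Boolean combination of closed sets $Y^1,\dots,Y^r\subseteq I^{n+1}$. We show by a second induction on $d$ that $Y\cap(V\times I)$ is a finite union of cells for every $d$-dimensional cell $V\subseteq I^n$. Using a coordinate projection we may regard $V$ as an open cell in $I^d$. For $\ob x\in V$ let $E(\ob x)$ consist of the endpoints of $I$ and the boundary points of the fibres $Y^l_{\ob x}$. These sets have bounded size. Call $\ob x$ {\em good} if on some neighborhood of $\ob x$ the size of $E$ is constant, its elements $e_1<\dots<e_k$ are continuous functions, and each $Y^l$ contains or misses each graph $e_t$ and each band $(e_t,e_{t+1})$.

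The good points form finitely many open definable sets, one for each $k$ and each pattern of containments. These are finite unions of cells, over which $Y$ is a union of graphs and bands. We will show that every generic point is good. The remaining points then form a constructible set with empty interior, hence a finite union of cells of dimension less than $d$, and the second induction applies.

Let $\ob a\in V$ be generic. For a closed interval $W$, the conditions $W\subseteq Y^l_{\ob x}$ and $W\cap Y^l_{\ob x}\ne\emptyset$ define closed subsets of $V$. For the second, if $W$ misses $Y^l_{\ob x}$, consider the supremum of the $y\in W$ so that $Y^l$ misses $B\times[\min W,y]$ for some box $B$ around $\ob x$. Since $Y^l$ is closed, this supremum is attained and equals $\max W$. If $\ob a$ remains generic over the endpoints of $W$, Lemma~\ref{generic}(1) therefore shows that each condition has constant truth value near $\ob a$.

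Take small disjoint closed neighborhoods $W_1<\dots<W_k$ of the points of $E(\ob a)$, with generic endpoints apart from the endpoints of $I$. Apply the last observation to the $W_t$ and to the closed intervals between them. For $\ob x$ near $\ob a$, each $Y^l_{\ob x}$ contains or misses the intervals in between just as $Y^l_{\ob a}$ does, and so $E(\ob x)\subseteq\bigcup_tW_t$. For $1<t<k$ some $Y^l_{\ob x}$ meets $W_t$ without containing it, so every $W_t$ meets $E(\ob x)$. In particular $|E(\ob x)|\ge|E(\ob a)|$ near every generic point $\ob a$.

By Lemma~\ref{generic}(1) the set $\{|E|=k\}$ is dense near $\ob a$. If $\{|E|>k\}$ accumulated at $\ob a$, it would contain generic points arbitrarily near $\ob a$ by Lemma~\ref{generic}(2), and hence neighborhoods of them, a contradiction. So near $\ob a$ each $W_t$ contains exactly one point $e_t(\ob x)$ of $E(\ob x)$. This point is in $Y^l_{\ob x}$ exactly when $W_t$ meets $Y^l_{\ob x}$, so the pattern of containments is constant near $\ob a$. Since the $W_t$ were arbitrarily small, $e_t$ is continuous at $\ob a$. The same holds at every generic point, so by Lemma~\ref{generic}(2) the discontinuities of $e_t$ do not accumulate at $\ob a$. Thus $\ob a$ is good.
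\end{proof}

We can now use the theorem of Peterzil and Starchenko, in the following form.

\begin{fact}[{\cite[Theorem 1.1]{ps}}]\label{psfact}
In an $\aleph_1$-saturated o-minimal structure, let $J$ be an open interval with a definable continuous function on $J\times J$ which is strictly monotone in each variable. Then every point of $J$ lies in an infinite convex type-definable set which is a divisible ordered Abelian group under a relatively definable operation.
\end{fact}

\begin{prop}\label{group}
If there is a definable function on a product of two segments which is strictly increasing in each variable, then some segment is a group interval.
\end{prop}

\begin{proof}
Let $f:U\times V\to M$ be the function. Shrinking $U$ and $V$, we may assume that one lies entirely below the other. By Lemma~\ref{tame}, deleting one of their two adjacent endpoints from $U\cup V$ leaves a tame segment $I$. Let $\mathcal I$ be the o-minimal structure on $I$ given by Lemma~\ref{core}.

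By Corollary~\ref{columns}, with the variables exchanged, there are $x_0<x_1<\cdots$ in $U$ and $s_0<s_1$ in $V$ with $f(x_n,s_1)<f(x_{n+1},s_0)$ for all $n$. For $s_0<s<s_1$ and $x$ in the interior of $U$ put
\begin{align*}
g(x,s)&=\sup\{x'\in U:f(x',s_0)\le f(x,s)\},\\
h(x,s)&=\inf\{g(x',s'):x'>x,\ s'>s\},
\end{align*}
with suprema and infima taken in $U$. Both functions are weakly increasing in each variable, and $g\le h$. As $h$ is upper semicontinuous, the region below its graph is constructible, so $h$ is definable in $\mathcal I$. On the open box $(x_n,x_{n+1})\times(s_0,s_1)$ it takes values in $[x_n,x_{n+2}]$. So it cannot be constant on every open cell of a cell decomposition. By o-minimality there is an open box on which $h$ is continuous, is constant or strictly increasing in each variable, and is not constant in both.

Suppose that on this box $h$ is strictly increasing in $x$ and constant in $s$. Choose $s<r<s'$ in its second side. Lemma~\ref{overlap} gives $x<x''$ in its first side with $f(x'',r)<f(x,s')$. For $x<x'<x''$ we obtain
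\[h(x',s)\le g(x'',r)\le g(x,s')\le h(x,s')=h(x,s),\]
a contradiction. The opposite case is symmetric. So $h$ is strictly increasing in both variables on the box.

Fix $(x_*,s_*)$ in the box and let $\alpha=h(\cdot,s_*)$ and $\beta=h(x_*,\cdot)$. Near $h(x_*,s_*)$ the function $h(\alpha^{-1}(u),\beta^{-1}(v))$ is continuous and strictly increasing in each variable. Apply Fact~\ref{psfact} to the saturated o-minimal structure on the interior of $I$ which this function defines. An interval $[0,e]$ of the resulting group is as required.
\end{proof}

With a group in hand we can remove the dense and codense sets. The last step of the proof is Simon's divisibility argument~\cite[Theorem 3.6]{simon}, adapted to an interval.

\begin{prop}\label{omin}
A group interval which is a segment is an o-minimal interval.
\end{prop}

\begin{proof}
Let $I=[0,e]$ be the interval. It is dense and definably complete, so each of its elements is divisible by every positive integer. Lemma~\ref{tame}, applied to addition on $[0,e/2]$, shows that $I$ is tame. It remains to show that no definable $Y\subseteq I$ is dense and codense in an interval. After translating and shrinking we may regard $I$ as $[-e/2,e/2]$ and assume that $Y\subseteq[0,e/4]$.

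For $|v|\le e/4$ let $Z_v$ be the symmetric difference of $Y$ and $Y-v$. Let $B$ be the set of pairs $(v,y)$ so that $y$ is a boundary point of the closure of $Z_v$. Its fibres are finite, so it has no generic point. By Lemma~\ref{generic}(2) its closure $\ob B$ has dimension at most one in the o-minimal structure of Lemma~\ref{core}. The frontier of a curve is finite, so only finitely many points $(0,y)$ are limits of $\ob B\cap\{v\ne0\}$. Since $Z_0$ is empty, in any interval where $Y$ is dense and codense there is a point $x$ so that $B$ misses $(-\delta,\delta)\times(x-\delta,x+\delta)$ for some small $\delta>0$. Thus for $|v|<\delta$ the set $Z_v$ is either dense in $(x-\delta,x+\delta)$ or disjoint from it.

Let $\mu$ be the set of $v$ with $n|v|<\delta$ for all $n\in\NN$. It is a nontrivial divisible convex group. Let $H$ be the subgroup of those $v\in\mu$ for which $Z_v$ misses $x+\mu$. If $v$ and $w$ lie in different cosets of $H$, then $Y-v$ and $Y-w$ differ on a dense subset of $x+\mu$. By Fact~\ref{trace}, $H$ has finite index in $\mu$, and so $H=\mu$. Hence $Y$ contains or misses $x+\mu$, a contradiction.
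\end{proof}

\section{the trichotomy and some examples}

We are now in a position to prove the main result.

\begin{thm}\label{main}
Let $T$ be a dp-minimal theory of a definably complete linear order, and let $M$ be a monster model of $T$. Then one of the following holds, and the first excludes the other two.
\begin{enumerate}
\item $T$ is monadically NIP.
\item $M$ defines a Presburger interval.
\item $M$ defines an o-minimal interval.
\end{enumerate}
\end{thm}

\begin{proof}
In a group interval addition is injective on some product of two infinite sets. By Fact~\ref{coding}, each of (2) and (3) therefore contradicts (1).

Suppose that (1) fails, and take $f:X\times S\to M$ from Proposition~\ref{monotone}. If $X$ or $S$ has a pseudofinite subset, then Propositions~\ref{addition} and~\ref{pres} give (2). Otherwise, by saturation, the runs of consecutive elements of $X$ have bounded length. The first elements of the maximal runs then form an infinite densely ordered definable set, and likewise for $S$. Restricting $f$ to these sets, Lemma~\ref{complete} and Propositions~\ref{group} and~\ref{omin} give (3).
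\end{proof}

In case (3) the second half of the trichotomy of~\cite{ps} applies to the induced structure. Near each interior point it is that of an ordered vector space or of an o-minimal expansion of a real closed field. We record three further consequences.

\begin{cor}\label{cat}
If $T$ is dp-minimal and definably complete, and the definable closure of every finite set is finite, then $T$ is monadically NIP. In particular this holds if $T$ is $\omega$-categorical.
\end{cor}

\begin{proof}
By saturation a group interval contains a positive element together with all of its integer multiples.
\end{proof}

Say that a class of ordered structures {\em counts} if a single formula defines, with parameters, copies of $(\{0,\dots,n\},<,+)$ on subsets of its members for arbitrarily large $n$.

\begin{cor}
A dp-minimal expansion of a well-order, for instance of $(\NN,<)$, is monadically NIP if and only if it does not count. The same holds for a class of finite ordered structures, where a class is dp-minimal or monadically NIP if all of its infinite ultraproducts are.
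\end{cor}

\begin{proof}
Every nonempty definable set has a least element, so case (3) cannot occur. The finite initial segments of a Presburger interval are uniformly definable, and their existence transfers to the given structures. Conversely, counting gives the configuration of Fact~\ref{coding} by compactness.
\end{proof}

\begin{cor}
Let $\mathfrak R$ be a dp-minimal expansion of $(\RR,<)$. Then $\mathfrak R$ is monadically NIP, or counts, or some closed interval of $\RR$ is an o-minimal interval of $\mathfrak R$.
\end{cor}

\begin{proof}
We need only consider case (3), in which the proof of the theorem gives a group interval that is a segment. This is a first-order property of the defining parameters, since the supremum of a definable subset is determined by the cut of a single element of $M$. So $\mathfrak R$ defines such an interval $I$, which is o-minimal by Proposition~\ref{omin}. Every cut of $I$ is definable, so $I$ is Dedekind complete and its open intervals are uncountable. The points of $I$ which are not two-sided limits of $I$ in $\RR$ form a countable definable set, hence a finite one. A closed subinterval of $I$ avoiding them is convex in $\RR$, and after a translation it is a group interval.
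\end{proof}

We finish by showing that both hypotheses of Theorem~\ref{main} are needed.

\begin{example}
Let $R$ be a saturated real closed field with a nontrivial convex valuation $v$, and retain only the order and the relation $v(x-y)\le v(z-w)$. This is a reduct of a weakly o-minimal theory~\cite{dick}, so it is dp-minimal by~\cite[Theorem 4.1]{dgl}. Choose $a_i$ with $v(a_i-a_k)=0$ for $i\neq k$, choose $b_j$ with distinct positive valuations, and let $c_{ij}=a_i+b_j$. Then $v(c_{kl}-a_i)=v(b_j-0)$ exactly when $(i,j)=(k,l)$, so the reduct is not monadically NIP. Translating a ball by one of its differences, while fixing everything outside it, is an automorphism of the reduct. Hence finite sets are definably closed, and there is no group interval. So the theorem fails without definable completeness.
\end{example}

\begin{example}
Order $[0,1]^2$ lexicographically, and add the relations of having the same first coordinate and of having the same second coordinate. This order is complete. The structure is definable on pairs in a dense linear order, so it is $\omega$-categorical, has dp-rank at most two, and has no group interval. The point with the first coordinate of $x$ and the second coordinate of $y$ is a definable function of $x$ and $y$, so by Fact~\ref{coding} the structure is not monadically NIP. Thus Theorem~\ref{main} and Corollary~\ref{cat} fail in dp-rank two.
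\end{example}

\end{document}
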